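\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\newcommand{\E}{\mathbb E}\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}\newcommand{\G}{\mathbb G}
\newcommand{\Lb}{\mathbb L}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H^2}\newcommand{\cS}{\mathcal S^2}
\newcommand{\cL}{\mathcal L}\newcommand{\cE}{\mathcal E}
\newcommand{\sR}{\mathscr R}\newcommand{\one}{\mathbf 1}
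\newcommand{\ud}{\,\mathrm d}\newcommand{\bff}{\mathbf f}
\newcommand{\eps}{\varepsilon}\newcommand{\Jo}{\mathrm J_1}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Var}{Var}

\title[Characterizing the stability of backward propagation of chaos]
{Necessary and sufficient conditions for the stability of backward propagation of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Papapantoleon, Saplaouras and Theodorakopoulos proved that mean-field systems of BSDEs converge to a McKean--Vlasov BSDE when the data converge and the number of players grows at the same time. Their drivers have independent increments, and the limit is quasi-left-continuous, has the predictable representation property and has a finite horizon. We remove these four restrictions and characterize stability: it holds exactly when a consistency defect, evaluated along the limiting solution, tends to zero. If the coefficients do not concentrate in time, convergence of time averages of the generators is sufficient, and it is necessary when the limiting integrator is continuous. The generators may depend on the joint law of the solution and its integrands. The jumps of the integrators need not vanish, and the bound we impose on them is optimal.
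\end{abstract}
\maketitle

\section{Introduction}

When a large number of backward stochastic differential equations (BSDEs) interact through their empirical measure, each solution is close to that of a McKean--Vlasov BSDE. This is the backward propagation of chaos \cite{BDLP,LT}. For fixed data it is known for general martingale drivers and for interaction through the integrands \cite{PST1}, and sharp rates are available in the Brownian case \cite{GHW}. Stability asks whether the limit survives when the data, including the filtration, are approximated as well. For a single BSDE this question is treated in \cite{HP,BDM,PPS}, and in \cite{CMS,RS} for generators that do not depend on the integrands. Rates for random walk approximations of McKean--Vlasov BSDEs are given in \cite{DGGLN}.

The closest work to ours, and to our knowledge the strongest on the simultaneous limit under varying filtrations, is that of Papapantoleon, Saplaouras and Theodorakopoulos \cite[Theorem 4.2]{PST}. Its driving martingales have independent increments. The limiting driver is quasi-left-continuous, its It\^o integrator is continuous, and it has the predictable representation property. The limiting horizon is finite, the jumps of the Stieltjes integrators vanish in the limit, and the generators converge pathwise in the Skorokhod topology. The aim of this paper is to replace these sufficient conditions by a characterization.

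Donsker's theorem gives a simple example. Drive each player by a scaled random walk on $[0,1]$, converging to a Brownian motion. Let the generators $f^k$ be deterministic, uniformly Lipschitz and uniformly bounded at the origin. We show that the backward propagation of chaos is stable for all terminal conditions \emph{if and only if}
\begin{equation}\label{donsker}
\frac1k\sum_{1\le l\le kt}f^k(l/k,y,z,\mu)\longrightarrow\int_0^tf^\infty(s,y,z,\mu)\ud s
\end{equation}
for all $t\le1$, all finitely supported $\mu$ and all $(y,z)$ in the support of $\mu$.

In general, let $k\in\overline\N=\N\cup\{\infty\}$ label the data, $j$ the player and $N$ the number of players. We consider the mean-field system and the McKean--Vlasov BSDE
\begin{align}
Y^{k,j,N}_t&=\xi^{k,j,N}+\int_{(t,\infty)}f^{k,j}\big(s,Y^{k,j,N}_s,\nabla^{k,j}Q^{k,j,N}_s,L^{k,N}_s\big)\ud C^k_s-\int_{(t,\infty)}\ud Q^{k,j,N}_s,\label{MF}\\
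Y^{k,j}_t&=\xi^{k,j}+\int_{(t,\infty)}f^{k,j}\big(s,Y^{k,j}_s,\nabla^{k,j}Q^{k,j}_s,\mu^k_s\big)\ud C^k_s-\int_{(t,\infty)}\ud Q^{k,j}_s.\label{MV}
\end{align}
Here $Q$ is the whole martingale part, and $\nabla^{k,j}Q=\mathrm d\langle Q,W^{k,j}\rangle/\mathrm dC^k$ for a given martingale $W^{k,j}$. The measure $L^{k,N}_s$ is the empirical measure of the $N$ pairs $(Y^{k,j,N}_s,\nabla^{k,j}Q^{k,j,N}_s)$, and $\mu^k_s$ is the law of $(Y^{k,j}_s,\nabla^{k,j}Q^{k,j}_s)$. The equations of \cite{PST} are of this form. Our results are as follows.
\begin{enumerate}
\item For general converging filtrations, the stability of the backward propagation of chaos, the stability of \eqref{MV}, and the vanishing of an explicit defect are equivalent (Theorem \ref{T1}). The limit may have fixed times of discontinuity and an infinite horizon, and no representation property is assumed.
\item Under a non-concentration condition, a general form of \eqref{donsker} is sufficient. It is also necessary if $C^\infty$ is continuous (Theorem \ref{T2}).
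\item For independent increments, our structural conditions follow from the convergence of the drivers alone. We also obtain convergence of the predictable brackets, and stability uniformly in $N$ (Theorem \ref{T3}). The main theorem of \cite{PST} is a special case (Corollary \ref{cor}).
\item The jumps of $C^k$ need only satisfy $\sup_{k,t}(\ell^k_t)^2\Delta C^k_t<1$, where $\ell^k$ is the Lipschitz coefficient for the integrands. In \cite{PST} the corresponding quantity is below $1/152$ and tends to $0$. The constant $1$ is optimal (Example \ref{sharp}).
\end{enumerate}
As in \cite{PST}, the integrators and Lipschitz coefficients are deterministic. We do not claim a rate in terms of a mesh size.

The roadmap is the following. We transport the limiting solution to the $k$-th filtration, obtaining a pair $(\widehat Y^k,\widehat Q^k)$, and estimate each link of the chain
\[
(Y^{k,i,N},Q^{k,i,N})\ \overset{\text{sampling}}{\longleftrightarrow}\ (Y^{k,i},Q^{k,i})\ \overset{\text{defect}}{\longleftrightarrow}\ (\widehat Y^k,\widehat Q^k)\ \overset{\text{filtrations}}{\longleftrightarrow}\ (Y^{\infty,i},Q^{\infty,i}).
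\]
This avoids the stability of martingale representations, on which the proofs in \cite{PPS,PST} rest. Several ingredients are borrowed. The first link is the usual coupling, arranged as in \cite{PST1}. Treating the whole martingale as the unknown follows \cite{LLQ}. Testing integrated generators along the limiting solution goes back to \cite{HP}, in a fixed filtration. Two-sided bounds by a residual are familiar from a posteriori error analysis \cite{BS,RSZ,FG}. Jump conditions for generators depending on $Y_{s-}$ rather than $Y_s$ appear in \cite{CE,Ban}.

Section \ref{S2} collects preliminaries and Section \ref{S3} describes the setting. Section \ref{S4} contains the theorems, the outlines of their proofs and examples. The proofs are completed in Section \ref{S5}.

\section{Preliminaries}\label{S2}

\subsection{Norms and spaces}
We work on a complete space $(\Omega,\mathcal G,\Pb)$ and write $\|\cdot\|$ for the $\Lb^2(\Pb)$-norm. Matrices carry the Frobenius norm, and filtrations satisfy the usual conditions. Time runs through $[0,\infty]$, and paths are c\`adl\`ag and continuous at $\infty$. A finite horizon is encoded by stopping.

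The space $\cS$ consists of the processes, \emph{not necessarily adapted}, with $\|y\|_*:=\|\sup_t|y_t|\|<\infty$. The space $\cH(\F)$ consists of the square-integrable $\F$-martingales starting at $0$, of any finite dimension. For $q\in\cH(\F)$ and an interval $I$, put $q(I):=\int_I\mathrm dq$. We write $\Var$ for total variation and $\langle\Xi\rangle$ for the compensator of the matrix $[\Xi]$. A \emph{clock} is a deterministic, bounded, non-decreasing c\`adl\`ag function starting at $0$; we identify it with its measure.

\subsection{The gradient of a martingale}
An $\R^m$-valued $W\in\cH(\F)$ is \emph{dominated} by a clock $C$ if $\mathrm d\langle W\rangle=\sigma\ud C$ with $0\le\sigma\le\mathrm{Id}$. For $q\in\cH(\F)$, write $q=H\cdot W+q^\perp$ with $\langle q^\perp,W\rangle=0$, and set $\nabla q:=\mathrm d\langle q,W\rangle/\mathrm dC=H\sigma$. Since $\sigma^2\le\sigma$,
\begin{equation}\label{bessel}
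\int_I\|\nabla q_s\|^2\ud C_s\le\|q(I)\|^2\quad\text{for every interval }I.
\end{equation}

\subsection{Skorokhod space}
We use the $\Jo$-metric of the compact interval $[0,\infty]$,
\[
\rho(x,x'):=\inf_\lambda\Big\{\sup_t|\arctan\lambda(t)-\arctan t|+\sup_t|x_{\lambda(t)}-x'_t|\Big\},
\]
where $\lambda$ ranges over the increasing homeomorphisms. Convergence for $\rho$ implies the usual $\Jo$-convergence on $\R_+$. Convergence in $(\Jo,\Lb^p)$ means $\E[\rho(x^k,x)^p]\to0$. When the suprema are in $\Lb^p$, this is equivalent to convergence in probability together with uniform integrability of $\sup_t|x^k_t|^p$.

Suppose that clocks $C^k$ converge uniformly to $C^\infty$, and put $J:=\{t:\Delta C^\infty_t>0\}$. We write $x^k\Rightarrow x$ if $\rho((x^k,C^k),(x,C^\infty))\to0$. The next lemma extends to convergence in probability by passing to subsequences.

\begin{lemma}\label{sk}
\begin{enumerate}
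\item $x^k\Rightarrow x$ if and only if $\rho(x^k,x)\to0$ and $\Delta x^k_t\to\Delta x_t$ for all $t\in J$. In that case $x^k_t\to x_t$ and $x^k_{t-}\to x_{t-}$ whenever $t\in J$ or $\Delta x_t=0$.
\item Let $z$ be continuous outside $J$. Then $z^k\Rightarrow z$ if and only if $z^k\to z$ uniformly. In that case $x^k\Rightarrow x$ implies $(x^k,z^k)\Rightarrow(x,z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sufficiency in (i) is \cite[Proposition VI.2.2]{JS}: two convergent sequences converge jointly if, for each $t$, their jumps converge along a common sequence $t_k\to t$. Now let $\lambda_k$ be time changes realizing a convergence $\Rightarrow$. For $t\in J$ we have $\lambda_k(t)\to t$ and $\Delta C^\infty_{\lambda_k(t)}\to\Delta C^\infty_t>0$, so $\lambda_k(t)=t$ eventually. This gives the rest of (i). A path $z$ as in (ii) is a uniform limit of paths with finitely many jumps, all in $J$. Hence $z\circ\lambda_k\to z$ uniformly, which gives (ii).
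\end{proof}

\subsection{Two classical results}
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{KP} Let $\Xi^k=z^k+q^k$, where, in a filtration depending on $k$, $z^k$ is adapted and $q^k$ is a martingale. Suppose that $\sup_k\E[\Var(z^k)+\Tr[q^k]_\infty]<\infty$. If $\rho(\Xi^k,\Xi)\to0$ in probability, then $\rho([\Xi^k],[\Xi])\to0$ in probability. This is \cite[Theorem 2.2]{KP} combined with integration by parts.
\item\label{rep} Let $X$ be a martingale with independent increments, continuous part $X^c$ and compensated jump measure $\widetilde\mu^X$. In the natural filtration of $X$, every element of $\cH$ has the form $H\cdot X^c+U\star\widetilde\mu^X$ \cite[Theorem III.4.34]{JS}.
\end{enumerate}

\section{Setting}\label{S3}

The following assumptions hold throughout, for every $k\in\overline\N$, with constants $\bar A<\infty$ and $\kappa\in[0,1)$ independent of $k$.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
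\item\label{A1} We are given a clock $C^k$ and a model consisting of a filtered probability space, an $\R^m$-valued martingale dominated by $C^k$, a generator, and a square-integrable $\R^d$-valued terminal condition. The tuples $(\F^{k,j},W^{k,j},f^{k,j},\xi^{k,j})$, $j\in\N$, are independent copies of this model on $\Omega$. The filtration of the first $N$ players is $\G^{k,N}$, and $\xi^{k,j,N}\in\Lb^2(\mathcal G^{k,N}_\infty)$.
\item\label{A2} The generator $f^{k,j}(t,y,v,\mu)\in\R^d$ is optional in $(\omega,t)$, for $y\in\R^d$, $v\in\R^{d\times m}$ and $\mu\in\mathscr P_2(\R^d\times\R^{d\times m})$. There are deterministic Borel functions $a^k,b^k,\tilde b^k\ge0$ with
\[
|f^{k,j}(t,y,v,\mu)-f^{k,j}(t,y',v',\mu')|\le a^k_t|y-y'|+b^k_t|v-v'|+D^k_t(\mu,\mu').
\]
Here the pseudometric $D^k_t(\mu,\mu')$ is the infimum of $a^k_t\|\eta-\eta'\|+\tilde b^k_t\|\zeta-\zeta'\|$ over all couplings $(\eta,\zeta)\sim\mu$, $(\eta',\zeta')\sim\mu'$.
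\item\label{A3} Put $\ell^k:=b^k+\tilde b^k$, $h^k_t:=\|f^{k,j}(t,0,0,\delta_0)\|$ and $\mathrm dA^k:=(a^k+(\ell^k)^2+h^k)\ud C^k$. Then $A^k_\infty\le\bar A$, and $(\ell^k_t)^2\Delta C^k_t\le\kappa^2$ for all $t$.
\end{enumerate}
By independence, the martingales of a single player remain martingales in $\G^{k,N}$, with the same brackets. A solution consists of an adapted $Y\in\cS$ and a $Q\in\cH$, relative to $\G^{k,N}$ in \eqref{MF} and to $\F^{k,j}$ in \eqref{MV}. Both equations have a unique solution, by Lemma \ref{wp}.

We fix a player $i$ and omit $i$ from single-player objects, writing $\F^k,\nabla^k,f^k,Y^k$ and so on. Put
\[
\tau_{k,N}:=\|\xi^{k,i,N}-\xi^{k,i}\|+\Big(\frac1N\sum_{j=1}^N\|\xi^{k,j,N}-\xi^{k,j}\|^2\Big)^{1/2},
\]
and for $q\in\cH(\F^\infty)$ put $\Pi^kq_t:=\E[q_\infty|\cF^k_t]-\E[q_\infty|\cF^k_0]$. Convergence of the data other than the generators means the following.
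\begin{enumerate}[label=\textbf{(C\arabic*)}]
\item\label{C1} $C^k\to C^\infty$ uniformly, and $\E[\eta|\cF^k_\cdot]\Rightarrow\E[\eta|\cF^\infty_\cdot]$ in probability for every random vector $\eta\in\Lb^2(\cF^\infty_\infty)$.
\item\label{C2} $\|\xi^k-\xi^\infty\|\to0$, and $\tau_{k,N}\to0$ as $(k,N)\to(\infty,\infty)$.
\item\label{C3} Either all $\tilde b^k$ vanish, or for every $q\in\cH(\F^\infty)$ and $\eps>0$ there are deterministic $\beta^k\ge0$ with
\[
\sup_k\int(\beta^k)^2\ud C^k<\infty,\qquad\limsup_k\int\big\|(|\nabla^k\Pi^kq|-\beta^k)^+\big\|^2\ud C^k\le\eps.
\]
\end{enumerate}
For continuous $C^\infty$, the second part of \ref{C1} is the weak convergence of filtrations of \cite{CMS}, in vector form. If only $\rho(C^k,C^\infty)\to0$, deterministic time changes $\lambda_k\to\mathrm{id}$ make this convergence uniform. They preserve the equations and all $\Jo$-limits. Condition \ref{C3} is void when, as in \cite{PST}, the interaction is through $Y$ only.

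For $y\in\cS$ and $q\in\cH(\F^k)$, define
\[
\bff^k(y,q)_s:=f^k\big(s,y_s,\nabla^kq_s,\cL(y_s,\nabla^kq_s)\big),\qquad F^k(y,q):=\int_{(0,\cdot]}\bff^k(y,q)\ud C^k.
\]
We shall consider the following conditions of non-concentration and of averaged convergence.
\begin{itemize}[leftmargin=2.5em]
\item[\textbf{(N)}] $A^k(I_k)\to0$ whenever $I_k$ are intervals with $C^k(I_k)\to0$.
\item[\textbf{(G)}] For all $0\le u<v\le\infty$ and all $\R^d$-valued $\eta\in\Lb^2(\cF^\infty_u)$ and $q\in\cH(\F^\infty)$,
\[
\int_{[u,v)}\bff^k(\eta,\Pi^kq)\ud C^k\longrightarrow\int_{[u,v)}\bff^\infty(\eta,q)\ud C^\infty\quad\text{in }\Lb^2.
\]
\end{itemize}
Condition (N) holds if $a^k,\ell^k,h^k$ are uniformly bounded. Condition (G) often reduces to a deterministic one.

\begin{definition}
A \emph{test class} is a linear space $\sR$ of sequences $R=(R^k)_{k\in\overline\N}$ of real martingales $R^k\in\cH(\F^k)$ with three properties: $R^k_\infty\to R^\infty_\infty$ in $\Lb^2$; each $\nabla^kR^k$ is deterministic; and $q=0$ is the only element of $\cH(\F^\infty)$ with $\langle q,R^\infty\rangle=0$ for all $R\in\sR$.
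\end{definition}
\begin{itemize}[leftmargin=2.5em]
\item[\textbf{(D)}] The generators are deterministic. For all finite families $y_l\in\R^d$, $R_l\in\sR^d$, $p_l>0$ with $\sum_lp_l=1$, and all $t\in(0,\infty)\setminus J$, the integral
\[
\int_{(0,t]}f^k\Big(s,y_1,\nabla^kR^k_{1,s},\sum_lp_l\,\delta_{(y_l,\nabla^kR^k_{l,s})}\Big)\ud C^k_s
\]
converges to its value for $k=\infty$.
\end{itemize}

Finally, we describe the drivers of \cite{PST}. The next assumption consists of (B1), (B3) and (S2) of that paper, with deterministic generators.
\begin{itemize}[leftmargin=2.5em]
\item[\textbf{(I)}] Each $\F^{k,j}$ is generated by a martingale $X^{k,j}=(X^{k,j,\circ},X^{k,j,\natural})\in\cH$ with independent increments. The part $X^{k,\natural}$ is purely discontinuous, with compensated jump measure $\widetilde\mu^{k,\natural}$, and $X^{k,\circ}$ is orthogonal to all integrals $U\star\widetilde\mu^{k,\natural}$. We take
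\[
C^k=\Tr\langle X^k\rangle,\quad c^k=\big(\mathrm d\langle X^{k,\circ}\rangle/\mathrm dC^k\big)^{1/2},\quad W^k=\big((c^k)^\dagger\cdot X^{k,\circ},\ \Theta^k\star\widetilde\mu^{k,\natural}\big),
\]
where $\dagger$ is the pseudo-inverse and $|\Theta^k(t,x)|\le|x|$ for $x\ne0$. The real function $\Theta^k$ and the generator $f^k$ are deterministic. For every $j$, $X^{k,j}\to X^{\infty,j}$ in probability for the usual $\Jo$-topology on $\R_+$, and $X^{k,j}_\infty\to X^{\infty,j}_\infty$ in $\Lb^2$.
\end{itemize}
The two blocks of $W^k$ are orthogonal and dominated by $C^k$, so $W^k$ is dominated by $C^k$. For the orthogonal decomposition $Q=Z\cdot X^{k,\circ}+U\star\widetilde\mu^{k,\natural}+M$ we get
\[
\nabla^kQ=\big(Zc^k,\Gamma^k(U)\big),\qquad\Gamma^k(U)=\mathrm d\langle U\star\widetilde\mu^{k,\natural},\Theta^k\star\widetilde\mu^{k,\natural}\rangle/\mathrm dC^k.
\]
These are the arguments of the generator in \cite{PST}. The \emph{predictable representation property} (PRP) means that $M=0$ for every $Q\in\cH(\F^\infty)$. Put
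\[
\sR_1:=\big\{(\theta^\top X^k+\varphi\star\widetilde\mu^{X^k})_k\big\},\qquad\sR_0:=\big\{(\theta^\top X^{k,\circ}+\varphi\star\widetilde\mu^{k,\natural})_k\big\}\subset\sR_1.
\]
Here $\theta$ is a constant vector, and $\varphi$ is a bounded continuous function of the jump size that vanishes near $0$.

\section{Stability properties}\label{S4}

Define the transported solution by $\widehat Q^k:=\Pi^kQ^\infty$ and $\widehat Y^k:=Y^\infty-Q^\infty+\widehat Q^k$. The \emph{defect} is
\[
r_k:=\big\|F^k(\widehat Y^k,\widehat Q^k)-F^\infty(Y^\infty,Q^\infty)\big\|_*.
\]
It does not involve the solution of any approximating equation. We also put
\[
\pi_k:=\|\xi^k-\widehat Y^k_\infty\|+\inf_{y\ \F^k\text{-adapted}}\|y-\widehat Y^k\|_*,\qquad e_{k,N}:=\int\big\|D^k_s(\bar L^{k,N}_s,\mu^k_s)\big\|\ud C^k_s,
\]
where $\bar L^{k,N}_s$ is the empirical measure of the i.i.d.\ pairs $(Y^{k,j}_s,\nabla^{k,j}Q^{k,j}_s)$, $j\le N$. The errors are
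\[
\cE_k:=\|Y^k-\widehat Y^k\|_*+\|Q^k-\widehat Q^k\|_*,\qquad\cE_{k,N}:=\|Y^{k,i,N}-\widehat Y^k\|_*+\|Q^{k,i,N}-\widehat Q^k\|_*.
\]
From now on, $K$ denotes constants that depend only on $\bar A$ and $\kappa$.

\begin{theorem}[Characterization of stability]\label{T1}
For all $k$ and $N\ge i$,
\begin{equation}\label{two}
K^{-1}(r_k+\pi_k)\le\cE_k\le K(r_k+\pi_k),\qquad|\cE_{k,N}-\cE_k|\le K(\tau_{k,N}+e_{k,N}).
\end{equation}
Under \ref{C1}--\ref{C3}, the following are equivalent:
\begin{enumerate}
\item $r_k\to0$;
\item $(Y^k,Q^k,C^k)\to(Y^\infty,Q^\infty,C^\infty)$ in $(\Jo,\Lb^2)$;
\item $(Y^{k,i,N},Q^{k,i,N},C^k)\to(Y^\infty,Q^\infty,C^\infty)$ in $(\Jo,\Lb^2)$ as $(k,N)\to(\infty,\infty)$.
\end{enumerate}
Suppose that they hold, and let $P^{k,N}\in\cH(\G^{k,N})$ and $P\in\cH(\F^\infty)$ satisfy $\|P^{k,N}_\infty-P_\infty\|\to0$. Then $\Xi^{k,N}:=(Y^{k,i,N},Q^{k,i,N},P^{k,N})$ and $\Xi:=(Y^\infty,Q^\infty,P)$ satisfy
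\begin{equation}\label{br}
\Xi^{k,N}\to\Xi\ \text{ in }(\Jo,\Lb^2),\qquad[\Xi^{k,N}]\to[\Xi]\ \text{ in }(\Jo,\Lb^1).
\end{equation}
\end{theorem}
\begin{proof}
The inequalities are Lemmas \ref{def} and \ref{coup}. By Lemma \ref{tr}, $\pi_k\to0$, (ii) is equivalent to $\cE_k\to0$, and (iii) is equivalent to $\cE_{k,N}\to0$. Thus (i) and (ii) are equivalent; this uses only \ref{C1} and $\xi^k\to\xi^\infty$. If (ii) holds, Lemma \ref{samp} gives $e_{k,N}\to0$, and (iii) follows. If (iii) holds, the same lemma provides $N_k\ge k$ with $e_{k,N_k}\le1/k$, and \eqref{two} gives $\cE_k\to0$. Finally, \eqref{br} is Lemma \ref{sq}.
\end{proof}

We say that \emph{stability holds for all terminal conditions} if $r_k\to0$ for every $\xi^\infty\in\Lb^2(\cF^\infty_\infty)$.

\begin{theorem}[Averaged convergence of the generators]\label{T2}
Assume \ref{C1} and \textup{(N)}.
\begin{enumerate}
\item If \textup{(G)} holds, then stability holds for all terminal conditions.
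\item If $C^\infty$ is continuous, the converse is true.
\item For any test class, \textup{(D)} implies \textup{(G)}. For deterministic generators, the converse is true if $\cF^\infty_u$ is atomless for all $u>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Drivers with independent increments]\label{T3}
Assume \textup{(I)} and \ref{C2}. After a deterministic time change, \ref{C1} and \ref{C3} hold. Moreover, $\sR_1$ is a test class, and so is $\sR_0$ under the PRP. In particular, \textup{(N)} and \textup{(D)} for such a class imply $r_k\to0$. Furthermore:
\begin{enumerate}
\item If $r_k\to0$, then \eqref{br} holds and $\langle\Xi^{k,N}\rangle\to\langle\Xi\rangle$ in $(\Jo,\Lb^1)$. One may always take $P^{k,N}=X^k$. Under the PRP, one may take
\[
P^{k,N}=\big(X^k,\ Z^{k,i,N}\cdot X^{k,\circ},\ U^{k,i,N}\star\widetilde\mu^{k,\natural},\ M^{k,i,N}\big),
\]
with limit $P=(X^\infty,Z^\infty\cdot X^{\infty,\circ},U^\infty\star\widetilde\mu^{\infty,\natural},0)$.
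\item Assume \textup{(N)}, and \textup{(D)} for $\sR_1$. If $\xi^{k,j,N}\to\xi^{\infty,j,N}$ in $\Lb^2$ for all $j\le N$, and $\tau_{\infty,N}\to0$, then
\[
\lim_{k\to\infty}\ \sup_{N\ge i}\ \E\Big[\rho\big((Y^{k,i,N},Q^{k,i,N}),(Y^{\infty,i,N},Q^{\infty,i,N})\big)^2\Big]=0.
\]
\end{enumerate}
\end{theorem}

These two theorems are proved in Sections \ref{P2} and \ref{P3}. To compare them with \cite{PST}, we read that paper with two conventions. First, the pairs $(X^{k,j},\xi^{k,j})$ are identically distributed in $j$, as its proofs require. Second, the test integrand $Z$ in its assumption (S8) enters $f^k$ as $Zc^k$, as it does in the equations. The factor $c^k$ is not printed there, but it is needed; see Example \ref{sharp}(iii).

\begin{corollary}\label{cor}
The hypotheses of \cite[Theorem 4.2]{PST} imply \ref{A1}--\ref{A3}, \textup{(I)}, \ref{C2}, the PRP and $r_k\to0$. Hence all conclusions of that theorem follow from Theorem \ref{T3}\textup{(i)}.
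\end{corollary}

\begin{example}[Random walks]
Assume (I) with $X^{k,\natural}=0$, where $X^{k,\circ}$ has i.i.d.\ steps at the times $l/k\le1$ and converges to a L\'evy martingale on $[0,1]$. Let $a^k,\ell^k,h^k$ be uniformly bounded. Then (N) holds, and \ref{A3} holds for large $k$.

In Donsker's case, (D) for $\sR_0$ is \eqref{donsker}, so Theorem \ref{T2} gives the claim of the introduction. More generally, let the limit have a nonsingular covariance matrix, and let $f^k=f$ be continuous in time. For $R\in\sR_1$, the function $\nabla^kR^k$ is the constant $\E[R^k_1(X^{k,\circ}_1)^\top](c^k)^{-1}/C^k_1$, which converges. So (D) is the convergence of Riemann sums. Stability therefore holds even if $X^{\infty,\circ}$ jumps and the PRP fails.
\end{example}

\begin{example}[Sharpness]\label{sharp}
Let $\epsilon$ be a symmetric random sign. Put $E_k:=\bigcup_{l<k}[\frac lk,\frac{l+1/2}k)$ and $u_k(t):=|E_k\cap[0,t]|$, and put $u_\infty(t):=t/2$. In (i)--(iii), (I) holds with $X^{k,\natural}=0$.
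\begin{enumerate}
\item \emph{The value $\kappa=1$ is not allowed.} Take $X^{k,\circ}=\epsilon\one_{[1,\infty)}$ and $\xi^k=\epsilon$. With $\psi$ the projection onto $[-1,1]$, let
\[
f^k(y,z)=\psi(y)\big((1-\tfrac1k)\psi(z)+\tfrac{(-1)^k}k-1\big).
\]
These generators converge uniformly. The equation reduces to $Z=(1-\frac1k)\psi(Z)+\frac{(-1)^k}k$, so $Q^k_\infty=(-1)^k\epsilon$ does not converge.
\item \emph{Without the PRP, testing on $\sR_0$ is not enough.} Let $P^\pm$ be independent compensated Poisson processes of rate one. On $[0,1]$, take $X^{k,\circ}_t=P^+_{u_k(t)}-P^-_{t-u_k(t)}$, $\xi^k=P^+_{1/2}+P^-_{1/2}$ and $f^k=|z|$. Then $C^k_t=t$ and $c^k=1$, so (D) holds for $\sR_0$. However, $Z^k=2\one_{E_k}-1$ and $Z^\infty=0$. Hence $Y^k_0=1$ and $Y^\infty_0=0$.
\item \emph{The factor $c^k$ matters.} For a planar Brownian motion $B$, take $X^{k,\circ}_t=(B^1_{u_k(t)},B^2_{t-u_k(t)})$ on $[0,1]$, $\xi^k=B^1_{1/2}$ and $f^k=z_1$. Then $Z^k=(1,0)$, $c^k=\operatorname{diag}(\one_{E_k},1-\one_{E_k})$ and $c^\infty=\mathrm{Id}/\sqrt2$. Hence $Y^k_0=1/2$ and $Y^\infty_0=1/\sqrt2$.
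\item \emph{Clocks and filtrations must converge jointly.} Let $\F^k$ reveal $\xi^k=\epsilon$ at time $1+1/k$. Take $C^k=\one_{[1,\infty)}$, $W^k=0$ and $f^k=|y|$. The filtrations converge weakly and (G) holds, but $Y^k_0=0$ and $Y^\infty_0=1$.
\item \emph{Condition \ref{C3} cannot be dropped.} Let $\sigma_\infty$ be uniform on $(0,1)$ and independent of $\epsilon$. For $k\ge2$, put $\sigma_k=\lceil k\sigma_\infty\rceil/k$. Let $\F^k$ reveal $\sigma_\infty$ at time $0$ and $\xi^k=\epsilon$ at time $\sigma_k$. Take
\[
C^k_t=\lfloor k(t\wedge1)\rfloor/k,\qquad W^k=k^{-1/2}\epsilon\one_{[\sigma_k,\infty)},\qquad f^k=\Big(\int|v|^2\ud\mu\Big)^{1/2},
\]
with $C^\infty_t=t\wedge1$, $W^\infty=0$, $f^\infty=1$ and $\xi^{k,j,N}=\xi^{k,j}$. In both equations $Q=\epsilon\one_{[\sigma_k,\infty)}$, so $\nabla^kQ_t=\sqrt k\,\one_{\{t=\sigma_k\}}$. Thus $Y^k=Q^k+1-C^k$, and Theorem \ref{T1}(ii) holds. But $Y^{k,i,N}_0\le\sqrt{N/k}$, while $Y^\infty_0=1$.
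\item \emph{Theorem \ref{T2}\textup{(ii)} needs continuity.} Take trivial filtrations, $C^k=\one_{[1,\infty)}+\one_{[2,\infty)}$, $f^k(2,y)=-y$, $f^k(1,y)=(-1)^ky$ and $f^\infty(1,y)=0$. Every solution equals $\xi^k\one_{[2,\infty)}$, yet (G) fails.
\end{enumerate}
\end{example}

\section{Proofs of the results of Section \ref{S4}}\label{S5}

By \ref{A2}, \eqref{bessel} and the Cauchy--Schwarz inequality, for every interval $I$,
\begin{align}
\int_I\|\bff^k(y,q)-\bff^k(y',q')\|\ud C^k&\le2\int_I\|y_s-y'_s\|\ud A^k_s+A^k(I)^{1/2}\|(q-q')(I)\|,\label{lip}\\
\int_I\|\bff^k(y,q)\|\ud C^k&\le(1+2\|y\|_*)A^k(I)+A^k(I)^{1/2}\|q_\infty\|.\label{gr}
\end{align}

\subsection{Auxiliary results for Theorem \ref{T1}}
We omit $k$ in the first two lemmas.

\begin{lemma}[A priori estimate]\label{ap}
In any filtration and any Euclidean space, let $y=y_0-\int_{(0,\cdot]}g\ud C+q\in\cS$ be adapted, with $q\in\cH$ and $\int\|g\|\ud C<\infty$. Suppose that
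\[
\|g_s\|\le\chi_s+2a_s\|y_s\|+\ell_sw_s,
\]
where $\chi,w\ge0$ are deterministic and $\int_Iw^2\ud C\le\|q(I)\|^2$ for all intervals $I$. Then
\[
\|y\|_*+\|q\|_*+\int\|g\|\ud C\le K\Big(\|y_\infty\|+\int\chi\ud C\Big).
\]
\end{lemma}
\begin{proof}
The points $\inf\{t:A_t\ge l/9\}$, $1\le l\le9\bar A$, split $(0,\infty)$ into at most $18\bar A+1$ pieces. Each piece $I$ is a singleton, or an open interval with $A(I)\le1/9$. Put $(y^-,y^+):=(y_u,y_{v-})$ if $I=(u,v)$, and $(y^-,y^+):=(y_{t-},y_t)$ if $I=\{t\}$. Let $G:=\int_I\|g\|\ud C$.

We have $y^-+q(I)=y^++\int_Ig\ud C$, and the two terms on the left are orthogonal. The same holds on the part of $I$ after any $s\in I$. Hence
\begin{equation}\label{piece}
\max\Big\{\|y^-\|,\ \|q(I)\|,\ \sup_{s\in I}\|y_s\|\Big\}\le\|y^+\|+G.
\end{equation}
On an open piece, it follows that
\[
G\le\int_I\chi\ud C+\big(\tfrac29+\tfrac13\big)(\|y^+\|+G).
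\]
On a singleton we have $y_t=y^+$ and $\ell_tw_t\Delta C_t\le\kappa\|q(I)\|$, so
\[
G\le\int_I\chi\ud C+2\bar A\|y^+\|+\kappa(\|y^+\|+G).
\]
In both cases $G\le K(\|y^+\|+\int_I\chi\ud C)$. Backward induction over the pieces, using \eqref{piece}, bounds $\|y_0\|$, $\|q_\infty\|$ and $\int\|g\|\ud C$. Doob's inequality completes the proof.
\end{proof}

For the system we use the norm $|\mathbf x|_N^2:=\frac1N\sum_j|x^j|^2$. Let $L,L'$ be the empirical measures of $(\mathbf y,\mathbf v)$ and $(\mathbf y',\mathbf v')$. Pairing equal indices gives
\begin{equation}\label{emp}
D_s(L,L')\le a_s|\mathbf y-\mathbf y'|_N+\tilde b_s|\mathbf v-\mathbf v'|_N.
\end{equation}
So the generator of the system is $2a$-Lipschitz in $\mathbf y$ and $\ell$-Lipschitz in $\mathbf v=(\nabla^jq^j)_j$.

\begin{lemma}\label{wp}
Equations \eqref{MF} and \eqref{MV} have unique solutions.
\end{lemma}
\begin{proof}
We solve backwards over the pieces above. Given $y^+$, an optional $g$ on $I$ with $\int_I\|g\|\ud C<\infty$ determines $y^-$, $y$ and $\mathrm dq$ on $I$ by conditional expectation. Map $g$ to the generator evaluated at $(y,q)$. Apply \eqref{piece} to differences, for which $y^+=0$. The map is then Lipschitz for the complete norm $\int_I\|g\|\ud C$, with constant $5/9$ on an open piece and $\kappa$ on a singleton. Its unique fixed point gives the unique solution on $I$.
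\end{proof}

\begin{lemma}\label{def}
$K^{-1}(r_k+\pi_k)\le\cE_k\le K(r_k+\pi_k)$.
\end{lemma}
\begin{proof}
The equations and the definition of $\widehat Y^k$ give
\begin{equation}\label{id}
F^k(Y^k,Q^k)=Y^k_0-Y^k+Q^k,\qquad F^\infty(Y^\infty,Q^\infty)=\widehat Y^k_0-\widehat Y^k+\widehat Q^k.
\end{equation}
Together with \eqref{lip}, this yields $r_k\le K\cE_k$. Since $Y^k$ is adapted and ends at $\xi^k$, we also have $\pi_k\le2\cE_k$.

Conversely, let $\widetilde Y\in\cS$ be $\F^k$-adapted, and put
\[
\Lambda:=\widetilde Y-\widetilde Y_0+F^k(\widetilde Y,\widehat Q^k)-\widehat Q^k.
\]
By \eqref{id} and \eqref{lip}, $\|\Lambda\|_*\le r_k+K\|\widetilde Y-\widehat Y^k\|_*$. The adapted process $y:=Y^k-\widetilde Y+\Lambda$ satisfies the hypotheses of Lemma \ref{ap} with
\[
q=Q^k-\widehat Q^k,\quad g=\bff^k(Y^k,Q^k)-\bff^k(\widetilde Y,\widehat Q^k),\quad w=\|\nabla^kq\|,\quad\chi=2a^k\|\Lambda\|_*.
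\]
Hence $\cE_k\le K(\|\xi^k-\widehat Y^k_\infty\|+\|\widetilde Y-\widehat Y^k\|_*+r_k)$. Take the infimum over $\widetilde Y$.
\end{proof}

\begin{lemma}\label{coup}
Let $y^j$, $q^j$ and $g^j$ be the differences between \eqref{MF} and \eqref{MV} of the $j$-th solutions, martingales and generator values. Then
\[
\|y^i\|_*+\|q^i\|_*+\int\|g^i\|\ud C^k\le K(\tau_{k,N}+e_{k,N}).
\]
\end{lemma}
\begin{proof}
Insert $\bar L^{k,N}$ between $L^{k,N}$ and $\mu^k$. By \eqref{emp}, Lemma \ref{ap} applies to $\mathbf y=(y^j)_{j\le N}$, in the norm $|\cdot|_N$, with $\chi_s=\|D^k_s(\bar L^{k,N}_s,\mu^k_s)\|$. It gives $\|\mathbf y\|_*+\|\mathbf q\|_*\le K(\tau_{k,N}+e_{k,N})$. By \eqref{emp} and \eqref{bessel}, the integral of $\chi'_s:=\|D^k_s(L^{k,N}_s,\mu^k_s)\|$ with respect to $C^k$ obeys a bound of the same form. Now apply Lemma \ref{ap} to $y^i$ with $\chi'$.
\end{proof}

Call $t$ \emph{regular} for a martingale $q$ if $t\in J$ or $\Delta q_t=0$ a.s. All but countably many times are regular, and $0$ and $\infty$ always are.

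\begin{lemma}\label{tr}
Assume \ref{C1}, and let $q\in\cH(\F^\infty)$.
\begin{enumerate}
\item $\Pi^kq\Rightarrow q$ in probability, and the variables $\sup_t|\Pi^kq_t|^2$ and $\Tr[\Pi^kq]_\infty$ are uniformly integrable. At regular times, the values and left limits of $\Pi^kq$ converge in $\Lb^2$.
\item If $q^k\in\cH(\G^{k,N_k})$ and $\|q^k_\infty-q_\infty\|\to0$, then $\|q^k-\Pi^kq\|_*\to0$.
\item If $\xi^k\to\xi^\infty$ in $\Lb^2$, then $\pi_k\to0$.
\item Statements \textup{(ii)} and \textup{(iii)} of Theorem \ref{T1} are equivalent to $\cE_k\to0$ and $\cE_{k,N}\to0$, respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $q_\infty$ is bounded, both families are bounded in $\Lb^2$ by the Burkholder--Davis--Gundy inequalities. Uniform integrability for general $q$ follows by approximating $q_\infty$ in $\Lb^2$. The rest is \ref{C1} and Lemma \ref{sk}(i).

(ii) This follows from (i) at $t=\infty$ and Doob's inequality.

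(iii) By (i), $\widehat Y^k_\infty\to\xi^\infty$ in $\Lb^2$. The process $z:=Y^\infty-Q^\infty$ is continuous outside $J$. For $t\notin J$, the variable $z_t$ is $\cF^\infty_{t-}$-measurable. So every $t$ is regular for the martingale $\E[z_t|\cF^\infty_\cdot]$, and $\E[z_t|\cF^k_t]\to z_t$ in $\Lb^2$. Take refining finite partitions of $[0,\infty]$ whose union is dense and contains $J$. Along them, $\sum_lz_{t_l}\one_{[t_l,t_{l+1})}\to z$ uniformly a.s., hence in $\cS$. It remains to test the infimum in $\pi_k$ with $\widehat Q^k+\sum_l\E[z_{t_l}|\cF^k_{t_l}]\one_{[t_l,t_{l+1})}$.

(iv) By (i) and Lemma \ref{sk}(ii), $(\widehat Y^k,\widehat Q^k,C^k)\to(Y^\infty,Q^\infty,C^\infty)$ in $(\Jo,\Lb^2)$. This gives one direction. Conversely, statement (ii) of the theorem gives $Q^k_\infty\to Q^\infty_\infty$ in $\Lb^2$, so $\|Q^k-\widehat Q^k\|_*\to0$. It also gives $Y^k-Q^k\Rightarrow z$ in probability. By Lemma \ref{sk}(ii) and uniform integrability, the latter convergence holds in $\cS$. The argument for the system is identical.
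\end{proof}

\begin{lemma}\label{samp}
For each $k\in\overline\N$, $e_{k,N}\to0$ as $N\to\infty$. If \ref{C1} and \ref{C3} hold and $\cE_k\to0$, then $e_{k,N}\to0$ as $(k,N)\to(\infty,\infty)$.
\end{lemma}
\begin{proof}
Let $\gamma_N$ be the supremum of $\|\mathcal W_2(L^N,\mu)\|$ over all laws $\mu$ on the product of the unit balls of $\R^d$ and $\R^{d\times m}$. Here $\mathcal W_2$ is the Wasserstein distance and $L^N$ is the empirical measure of $N$ independent samples from $\mu$. A partition into $n$ cells of diameter at most $\eps$ gives $\gamma_N^2\le\eps^2+4\sqrt{n/N}$. Hence $\gamma_N\to0$.

Project $Y^{k,j}_s$ and $\nabla^{k,j}Q^{k,j}_s$ onto the balls with deterministic radii $\vartheta$ and $\beta_s$. The triangle inequality for $D^k_s$ and rescaling give
\[
\|D^k_s(\bar L^{k,N}_s,\mu^k_s)\|\le2a^k_s\|(|Y^k_s|-\vartheta)^+\|+2\tilde b^k_s\|(|\nabla^kQ^k_s|-\beta_s)^+\|+(a^k_s\vartheta+\tilde b^k_s\beta_s)\gamma_N.
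\]
Integrate with respect to $C^k$, and apply the Cauchy--Schwarz inequality to the terms containing $\tilde b^k$.

For fixed $k$, take $\beta=\vartheta$, and let first $N$ and then $\vartheta$ tend to infinity. For the joint limit, Lemma \ref{tr}(i) and $\cE_k\to0$ show that $\sup_s|Y^k_s|^2$ is uniformly integrable. This controls the first term. By \eqref{bessel}, we may replace $Q^k$ by $\Pi^kQ^\infty$ in the second term, at a cost that tends to $0$. Choose $\beta=\beta^k$ from \ref{C3}. The integral of the third term is then $O(\gamma_N)$, uniformly in $k$.
\end{proof}

\begin{lemma}\label{sq}
Under the hypotheses of the last part of Theorem \ref{T1}, \eqref{br} holds.
\end{lemma}
\begin{proof}
Fix any sequence $N_k\to\infty$. Write $\Xi^{k,N_k}=z^k+q^k$ with $z^k:=(Y^{k,i,N_k}-Q^{k,i,N_k},0,0)$, and likewise $\Xi=z+q$. Then $z^k\to z$ in $\cS$, and $\|q^k-\Pi^kq\|_*\to0$. Lemmas \ref{tr}(i) and \ref{sk}(ii) give the first convergence.

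By \eqref{gr} and Lemma \ref{coup}, $\Var(z^k)$ is bounded in $\Lb^2$. So \ref{KP} gives the second convergence in probability. The variables $\Tr[q^k]_\infty$ are uniformly integrable by Lemma \ref{tr}. So are the variables $\Tr[z^k]_\infty\le2\sup_t|z^k_t|\Var(z^k)$, by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{P2}
If $I_l$ are disjoint intervals with $A^k(I_l)\le\eps$, orthogonality of martingale increments gives
\begin{equation}\label{cs}
\sum_lA^k(I_l)\,\|\Pi^kq(I_l)\|\le\sqrt{\bar A\eps}\,\|q_\infty\|.
\end{equation}

\begin{proof}[Proof of \textup{(i)}]
Take refining finite partitions $\mathcal P_n=\{t_l\}$ of $[0,\infty]$, made of times regular for $Q^\infty$, whose union is dense and contains $J$. The open cells $I_l=(t_l,t_{l+1})$ satisfy $\max_lC^\infty(I_l)\to0$ as $n\to\infty$. By (N) and a diagonal argument,
\[
\eps_n:=\max_lA^\infty(I_l)+\limsup_k\max_lA^k(I_l)\longrightarrow0.
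\]
Let $z:=Y^\infty-Q^\infty$. Let $Y^{(n)}$ and $z^{(n)}$ be the step processes equal to $Y^\infty_{t_l}$ and $z_{t_l}$ on $[t_l,t_{l+1})$. For $s$ in this interval,
\[
\widehat Y^k_s-Y^{(n)}_s=(z_s-z^{(n)}_s)+(\widehat Q^k_{t_l}-Q^\infty_{t_l})+(\widehat Q^k_s-\widehat Q^k_{t_l}).
\]
The last term vanishes at $s=t_l$. Hence Lemma \ref{tr}(i) and \eqref{cs} give
\[
\limsup_k\int\|\widehat Y^k_s-Y^{(n)}_s\|\ud A^k_s\le\bar A\|z-z^{(n)}\|_*+\sqrt{\bar A\eps_n}\,\|Q^\infty_\infty\|.
\]
The same bound holds for $k=\infty$, and it tends to $0$ as $n\to\infty$. By (G), $F^k(Y^{(n)},\widehat Q^k)_{t-}\to F^\infty(Y^{(n)},Q^\infty)_{t-}$ in $\Lb^2$ for $t\in\mathcal P_n$. Put $G^k:=F^k(\widehat Y^k,\widehat Q^k)$. Then \eqref{lip} shows that $G^k_{t-}\to G^\infty_{t-}$ in $\Lb^2$ for all $t\in\bigcup_n\mathcal P_n$.

On $[t_l,t_{l+1})$, the process $G^k$ differs from $G^k_{t_{l+1}-}$ by at most $O^k_l:=\int_{I_l}|\bff^k(\widehat Y^k,\widehat Q^k)|\ud C^k$. Therefore
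\[
r_k\le\sum_l\|G^k_{t_{l+1}-}-G^\infty_{t_{l+1}-}\|+\|\max_lO^k_l\|+\|\max_lO^\infty_l\|.
\]
Finally, $\|\max_lO^k_l\|^2\le\max_l\|O^k_l\|\cdot\sum_l\|O^k_l\|$. By \eqref{gr}, this is $O(\sqrt{\eps_n})$, both in the upper limit over $k$ and for $k=\infty$. Let $k\to\infty$ and then $n\to\infty$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Fix $u,v,\eta,q$ as in (G), and $\eps\in(0,1)$. The implied constants below depend only on $\bar A$, $\|\eta\|$ and $\|q_\infty\|$. By (N) and continuity, choose $u=t_0<\dots<t_n=v$, with interior points regular for $q$, so that $I_l:=[t_l,t_{l+1})$ satisfies $A^k(I_l)\le\eps$ for all large $k\le\infty$.

For $1\le l<n$, solve the forward equation
\[
y^l_t=\eta-\int_{(t_l,t]}\bff^\infty(y^l,q)\ud C^\infty+q_t-q_{t_l},\qquad t\ge t_l.
\]
By \eqref{lip}, Picard iteration converges on intervals of $A^\infty$-mass at most $1/4$, and $\|\sup_{t\ge t_l}|y^l_t|\|=O(1)$. Extend $y^l$ to $[0,t_l]$ by solving \eqref{MV} there with terminal value $\eta$. We obtain the solution $(y^l,q^l)$ of \eqref{MV} for the terminal condition $y^l_\infty$, and $q^l-q$ is constant after $t_l$. The jump $\Delta q^l_{t_l}=\eta-y^l_{t_l-}$ is $\cF^\infty_{t_l-}$-measurable, hence zero. So $t_l$ is regular for $q^l$.

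Put $y^{l,k}:=y^l-q^l+\Pi^kq^l$. By hypothesis,
\begin{equation}\label{hyp}
\int_{I_l}\bff^k(y^{l,k},\Pi^kq^l)\ud C^k\longrightarrow\int_{I_l}\bff^\infty(y^l,q^l)\ud C^\infty\quad\text{in }\Lb^2.
\end{equation}
Lemma \ref{tr}(i) gives $\|\Pi^k(q^l-q)(I_l)\|\to0$. Together with \eqref{gr} on $I_l$, it also gives
\[
\sup_{s\in I_l}\|y^{l,k}_s-\eta\|\le O(\sqrt\eps)+\|\Pi^kq(I_l)\|+o(1).
\]
Replace $(y^{l,k},\Pi^kq^l)$ by $(\eta,\Pi^kq)$ in \eqref{hyp}, also for $k=\infty$, and sum over $l\ge1$. By \eqref{lip} and \eqref{cs}, the total error is $O(\sqrt\eps)+o(1)$. By \eqref{gr}, the cell $I_0$ contributes $O(\sqrt\eps)$. Since $\eps$ is arbitrary, (G) follows.
\end{proof}

\begin{lemma}\label{el}
Assume \ref{C1}, and let $\sR$ be a test class. Given $q\in\cH(\F^\infty)$ and $\eps>0$, there are finitely many times $u_l$, events $B_l\in\cF^\infty_{u_l-}$ and vectors $R_l$ with entries in $\sR$ with the following properties. Put
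\[
S^k:=\sum_l\Pb(B_l|\cF^k_{u_l})\,(R^k_l-R^k_{l,\cdot\wedge u_l}),\qquad V^k:=\sum_l\one_{B_l}\one_{(u_l,\infty)}\nabla^kR^k_l.
\]
Then $S^k_\infty\to S^\infty_\infty$ in $\Lb^2$, and for all large $k\le\infty$,
\[
\|\Pi^kq_\infty-S^k_\infty\|<\eps,\qquad\int\|\nabla^k\Pi^kq-V^k\|^2\ud C^k<\eps^2.
\]
In particular, \ref{C3} holds.
\end{lemma}
\begin{proof}
Let $q'\in\cH(\F^\infty)$ be real, with $q'_\infty$ orthogonal to $\one_B(R^\infty_\infty-R^\infty_u)$ for all $u$, $B\in\cF^\infty_u$ and $R\in\sR$. Then each $\langle q',R^\infty\rangle$ is a predictable martingale of finite variation, hence zero. So $q'=0$. Consequently we can achieve $\|q_\infty-S^\infty_\infty\|<\eps$.

Increasing each $u_l$ slightly, we may assume that $B_l\in\cF^\infty_{u_l-}$ and that $u_l$ is regular for $R^\infty_l$. By Lemma \ref{tr}, $\Pb(B_l|\cF^k_{u_l})\to\one_{B_l}$ and $R^k_{l,u_l}\to R^\infty_{l,u_l}$ in $\Lb^2$. Thus $S^k_\infty\to S^\infty_\infty$. The functions $\nabla^kR^k_l$ are deterministic and bounded in $\Lb^2(C^k)$, so $\int\|\nabla^kS^k-V^k\|^2\ud C^k\to0$. Now apply \eqref{bessel}. For \ref{C3}, take $\beta^k=\sum_l|\nabla^kR^k_l|$.
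\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
The integrands $\phi^k$ in (D) satisfy $\int_I|\phi^k|\ud C^k=O(A^k(I)^{1/2})$. Every interval differs from some $(s,t]$, with finite $s,t\notin J$, by at most two intervals of arbitrarily small $C^\infty$-mass. By (N), the convergence in (D) therefore extends to all intervals.

To prove (G), \ref{A2} allows us to assume that $\eta$ takes finitely many values, and to replace $\nabla^k\Pi^kq$ by the process $V^k$ of Lemma \ref{el}. Consider the finite partition of $\Omega$ generated by $\eta$ and the events $B_l$. On each of its sets, and between consecutive times $u_l$, the function $f^k(s,\eta,V^k_s,\cL(\eta,V^k_s))$ is an integrand from (D). This proves (G).

Conversely, let $y_l,R_l,p_l$ be given, and let $u>0$ be regular for all $R^\infty_l$. Choose a partition $B_l\in\cF^\infty_{u/2}$ with $\Pb(B_l)=p_l$. Apply (G) on $[2u,t)$ to
\[
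\eta=\sum_ly_l\one_{B_l},\qquad q=\sum_l\one_{B_l}(R^\infty_l-R^\infty_{l,\cdot\wedge u}).
\]
As in Lemma \ref{el}, $\nabla^k\Pi^kq$ may be replaced by $V^k$. Restricting to $B_1$ gives (D) on $[2u,t)$. Let $u\downarrow0$ and use (N).
\end{proof}

\subsection{Proofs of Theorem \ref{T3} and Corollary \ref{cor}}\label{P3}

\begin{lemma}\label{pii}
Under \textup{(I)}, $\rho(C^k,C^\infty)\to0$. After the corresponding time change, $X^k\Rightarrow X^\infty$ in probability, and \ref{C1} holds.
\end{lemma}
\begin{proof}
\emph{Step 1.} We have $\|X^k_t-X^k_s\|^2=C^k_t-C^k_s$, so $J$ is the set of fixed times of discontinuity of $X^\infty$. The variables $|X^k_t|^2\le\E[|X^k_\infty|^2|\cF^k_t]$ are uniformly integrable in $(k,t)$. Hence $X^k_t\to X^\infty_t$ in $\Lb^2$ and $C^k_t\to C^\infty_t$ for all $t\notin J$, including $t=\infty$. Doob's inequality on $[t,\infty]$, for large $t$, then gives $\rho(X^k,X^\infty)\to0$ in probability.

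Let $u_k\le s_k\le t_k$ have a common limit. By $\Jo$-convergence, the smaller of $|X^k_{s_k}-X^k_{u_k}|^2$ and $|X^k_{t_k}-X^k_{s_k}|^2$ tends to $0$ in probability. These variables are independent and uniformly integrable, so their product tends to $0$ in $\Lb^1$. Thus
\[
(C^k_{s_k}-C^k_{u_k})(C^k_{t_k}-C^k_{s_k})\longrightarrow0.
\]
This says that the modulus $w''$ of the clocks vanishes asymptotically. Their oscillations near $0$ and $\infty$ are controlled by monotonicity and pointwise convergence. By the compactness criterion \cite[Theorem 12.4]{Bil}, $\rho(C^k,C^\infty)\to0$.

\emph{Step 2.} Change time so that $C^k\to C^\infty$ uniformly. Approaching $t\in J$ from the right shows that $X^k_t\to X^\infty_t$ in $\Lb^2$ for every $t$. A partition whose open cells have small $C^\infty$-mass then gives
\begin{equation}\label{un}
\sup_t\|X^k_t-X^\infty_t\|\longrightarrow0.
\end{equation}
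In particular the jumps at each $t\in J$ converge, so $X^k\Rightarrow X^\infty$ in probability by Lemma \ref{sk}(i).

\emph{Step 3.} We refine the characteristic function argument behind \cite[Proposition 2]{CMS}. For finitely many $t_l\notin J$, let $\eta^k:=\exp(\mathrm i\sum_l\theta_l^\top X^k_{t_l})$. Then
\[
\E[\eta^k|\cF^k_t]=\exp\Big(\mathrm i\sum_l\theta_l^\top X^k_{t\wedge t_l}\Big)\ \E\Big[\exp\Big(\mathrm i\sum_l\theta_l^\top(X^k_{t_l}-X^k_{t\wedge t_l})\Big)\Big].
\]
The first factor converges in the sense $\Rightarrow$, with the same time changes as $X^k$, because $X^\infty$ is a.s.\ continuous at each $t_l$. By \eqref{un}, the second factor converges uniformly, to a function continuous outside $J$. By Lemma \ref{sk}(ii), any finite family of these martingales converges jointly. Also $\eta^k\to\eta^\infty$ in $\Lb^2$, and the variables $\eta^\infty$ span a dense subspace of $\Lb^2(\cF^\infty_\infty)$. Doob's inequality now gives \ref{C1}.
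\end{proof}

The time change preserves $\sR_0$, $\sR_1$ and (N). Under (N) it also preserves (D), because for $t\notin J$ the $C^k$-mass between $t$ and $\lambda_k(t)$ tends to $0$.

\begin{lemma}\label{tc}
Assume \textup{(I)}. Let $Z$ be a continuous function on $[0,\infty]$. Let $U(t,x)$ be bounded, continuous, and zero for $|x|\le\eps$, for some $\eps>0$. Then $R^k:=Z\cdot X^k+U\star\widetilde\mu^{X^k}$ satisfies $R^k_\infty\to R^\infty_\infty$ in $\Lb^2$. Moreover, $\sR_1$ is a test class, and so is $\sR_0$ under the PRP.
\end{lemma}
\begin{proof}
For $Z\cdot X^k$, approximate $Z$ uniformly by step functions and use \eqref{un}. The sums $\sum_tU(t,\Delta X^k_t)$ converge in probability, since they are $\rho$-continuous functionals of the path. They are bounded by a multiple of the number of jumps larger than $\eps$. This number is a sum of independent Poisson and Bernoulli variables, with total mean at most $C^k_\infty/\eps^2$. Its moments are therefore bounded in $k$. So the sums converge in $\Lb^2$, and so do their centred versions $U\star\widetilde\mu^{X^k}_\infty$.

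For $R,R'\in\sR_1$, the martingale $(R^k,R'^k,W^k)$ has increments independent of the past. Hence its angle brackets, and in particular $\nabla^kR^k$, are deterministic.

Suppose that $\langle q,R^\infty\rangle=0$ for all $R\in\sR_1$. By a monotone class argument, $q$ is orthogonal to every integral with respect to $\widetilde\mu^{X^\infty}$. It is then orthogonal to $(X^\infty)^c=X^\infty-x\star\widetilde\mu^{X^\infty}$, and $q=0$ by \ref{rep}. The same argument applies to $\sR_0$, with the PRP in place of \ref{rep}.
\end{proof}

Lemmas \ref{el}, \ref{pii} and \ref{tc} and Theorem \ref{T2} prove the opening assertions of Theorem \ref{T3}.

\begin{proof}[Proof of Theorem \ref{T3}\textup{(i)}]
Theorem \ref{T1} gives \eqref{br}. For the angle brackets, write $\Xi^{k,N_k}=z^k+q^k$ as in Lemma \ref{sq}. For real semimartingales $x,x'$, the Kunita--Watanabe inequality gives
\[
\E[\Var\langle x,x'\rangle]\le\big(\E[x]_\infty\,\E[x']_\infty\big)^{1/2}.
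\]
So it suffices to treat approximations of $z^k+q^k$ in the seminorm $(\E\Tr[\,\cdot\,]_\infty)^{1/2}$, valid for all large $k\le\infty$.

Approximate $q^k$ by the martingale $S^k$ of Lemma \ref{el}, built from $\sR_1$. Approximate $z^k$ by $\sum_{t\in J'}\Delta z^k_t\one_{[t,\infty)}$, with $J'\subset J$ finite. The latter is legitimate because
\[
\limsup_k\E\sum_{t\notin J'}|\Delta z^k_t|^2\le\Big\|\sup_{t\notin J'}|\Delta z_t|\Big\|\ \sup_k\|\Var(z^k)\|\longrightarrow0\quad\text{as }J'\uparrow J.
\]
The angle bracket of the approximation is
\[
\langle S^k\rangle+\sum_{t\in J'}\E[\zeta^k_t|\mathcal G^{k,N_k}_{t-}]\one_{[t,\infty)},\qquad\zeta^k_t:=(\Delta z^k_t+\Delta S^k_t)^{\otimes2}-(\Delta S^k_t)^{\otimes2}.
\]
By Lemma \ref{tr}, $\zeta^k_t\to\zeta^\infty_t$ in $\Lb^1$. Thus we may replace $\zeta^k_t$ by $\E[\zeta^\infty_t|\cF^k_\infty]$. By independence of the players, the conditional expectation becomes $\E[\zeta^\infty_t|\cF^k_{t-}]$, which converges in $\Lb^1$ by \ref{C1} and truncation.

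For $R\in\sR_1$, every time is regular for $R^\infty$. So the increasing functions $\langle R^k\rangle_t=\|R^k_t\|^2$ converge at every $t$, together with their left limits. Hence they converge uniformly. By polarization and the form of $S^k$, we get $\E\sup_t|\langle S^k\rangle_t-\langle S^\infty\rangle_t|\to0$. This proves the convergence of the angle brackets.

Under the PRP, apply Lemma \ref{el} to $Q^\infty$ with $\sR_0$. Then $S^k=S^{k,\circ}+S^{k,\natural}$, where the summands are integrals with respect to $X^{k,\circ}$ and $\widetilde\mu^{k,\natural}$, and their terminal values converge separately. The three orthogonal projections in $\cH(\G^{k,N})$ are contractions, and they send $S^k$ to $S^{k,\circ}$, $S^{k,\natural}$ and $0$. Since $\eps$ is arbitrary, the terminal values of the three components of $Q^{k,i,N}$ converge as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}\textup{(ii)}]
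Along any sequence $N_k\to\infty$, both pairs converge to $(Y^\infty,Q^\infty)$, by Theorem \ref{T1} and Lemmas \ref{coup} and \ref{samp}. So it suffices to treat a fixed $N$.

View \eqref{MF} as one BSDE in $\R^{dN}$, with no dependence on the law, in the filtration of $\mathbf X^k=(X^{k,j})_{j\le N}$. Its reference martingale $(W^{k,j})_{j\le N}$ is dominated by $C^k$. By \eqref{emp}, it satisfies \ref{A2}, \ref{A3} and (N), with the same $\kappa$. Outside $J$, independent players a.s.\ have no common jumps in the limit. Hence $\mathbf X^k\Rightarrow\mathbf X^\infty$ in probability, by Lemma \ref{pii} and \cite[Proposition VI.2.2]{JS}. Step 3 of that lemma then gives \ref{C1} for $\G^{k,N}$.

Let $\sR^{(N)}$ be spanned by the elements of $\sR_1$ of each player, and by the martingales
\[
\one_{[t,\infty)}\prod_{j\in\mathcal I}\Delta R^{k,j}_t,\qquad t\in J,\quad\mathcal I\subset\{1,\dots,N\},\quad|\mathcal I|\ge2,
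\]
where $R^{\cdot,j}$ belongs to the class $\sR_1$ of player $j$. By independence, these products converge in $\Lb^2$ and have zero angle bracket with every $W^{k,j}$.

We check the last property of a test class. Outside $J$, the jump measure of $\mathbf X^\infty$ is the sum of those of the individual players. At $t\in J$, the products with $|\mathcal I|\ge1$ span a dense subspace of the centred square-integrable functions of $\Delta\mathbf X^\infty_t$. Thus a martingale orthogonal to $\sR^{(N)}$ is orthogonal to all integrals with respect to $\widetilde\mu^{\mathbf X^\infty}$, and to $(\mathbf X^\infty)^c$. It vanishes by \ref{rep}.

For this test class, condition (D) for the system is the original (D) with weights $p_l=1/N$. Theorem \ref{T2} and the implication (i)$\Rightarrow$(ii) of Theorem \ref{T1} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The labels (B$\cdot$) and (S$\cdot$), and the symbols $\alpha^k$, $\Phi^k$, $D^\circ$, $D^\natural$, are those of \cite{PST}. Take $a^k=(\alpha^k)^2$, $b^k=\alpha^k$ and $\tilde b^k=0$. Then (S6), (S7) and the Cauchy--Schwarz inequality bound $A^k_\infty$. By (B5) and (B7),
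\[
(\ell^k)^2\Delta C^k\le\Phi^k<\big(3(26+2\sqrt{153})\big)^{-1}<1/152.
\]
Conditions (I), \ref{C2} and the PRP follow from (B1)--(B4) and (S2)--(S5). By (S1), $C^\infty$ is continuous, so no time change is needed. It remains to show that $r_k\to0$.

Apply Lemma \ref{el} to $Q^\infty$ with $\sR_0$. Then use Lemma \ref{tc} and the density of the sets $D^\circ$, $D^\natural$ of test integrands. For all large $k\le\infty$, we find that $\nabla^k\widehat Q^k$ is within $\eps$, in $\Lb^2(\Pb\otimes C^k)$, of a finite sum
\[
\sum_l\one_{B_l\times I_l}\big(Z_lc^k,\Gamma^k(U_l)\big),\qquad(Z_l,U_l)\in D^\circ\times D^\natural.
\]
Here the $I_l$ are intervals, and the rectangles partition $\Omega\times(0,\infty)$. By \ref{A2}, it therefore suffices to show that $\int_0^\cdot\phi^k\ud C^k\to\int_0^\cdot\phi^\infty\ud C^\infty$ in $\cS$, where
\[
\phi^k:=f^k\big(\cdot,\widehat Y^k,Z_lc^k,\Gamma^k(U_l),\cL(\widehat Y^k)\big).
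\]
Every subsequence has a further subsequence along which $\rho(\widehat Y^k,Y^\infty)\to0$ a.s. Along it, (S8) states that a.s.\ the paths $\phi^k$ are uniformly bounded and converge to $\phi^\infty$ in the $\Jo$-topology. The measures $C^k$ converge weakly to the atomless measure $C^\infty$, so the integrals converge uniformly a.s. Finally,
\[
\int|\phi^k|\ud C^k\le\bar A\sup_t|\widehat Y^k_t|+O(1),
\]
and the squares of the right-hand side are uniformly integrable by Lemma \ref{tr}(i).
\end{proof}

\end{document}
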